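# A short proof of the commutator theorem for bilinear bi-parameter singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Martikainen and Vuorinen proved that commutators of bilinear bi-parameter Calderón–Zygmund operators with little BMO functions map $L^p\times L^q$ to $L^r$. We give a short proof in the full range $1<p,q\le\infty$, $1/2<r<\infty$, with no paraproduct-free assumption. It uses only the dyadic representation of the operator and classical linear results. Geometric means give one estimate for all the dyadic model operators, and the Fourier transform of the Poisson kernel carries that estimate to every exponent $r$.

## 1. Introduction

A *rectangle* is the product of a cube in $\mathbb R^n$ and a cube in $\mathbb R^m$. We write $\langle f\rangle_Q$ for the average of $f$ over $Q$, and $\langle f,g\rangle=\int fg$. The little BMO norm is $\|b\|_{\rm bmo}=\sup_R\langle|b-\langle b\rangle_R|\rangle_R$, with the supremum over rectangles. The classes $A_p$ are also defined with rectangles.

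Throughout, $T$ is a bilinear bi-parameter Calderón–Zygmund operator, that is, it satisfies the kernel and $T1$ assumptions of [3, Section 3]. Set
$$[b,T]_1(f_1,f_2)=bT(f_1,f_2)-T(bf_1,f_2),$$
and define $[b,T]_2$ likewise.

**Theorem 1.** *Let $1<p,q\le\infty$ and $1/2<r<\infty$ satisfy $1/p+1/q=1/r$. Then*
$$\|[b,T]_1(f_1,f_2)\|_{L^r}\lesssim\|b\|_{\rm bmo}\|f_1\|_{L^p}\|f_2\|_{L^q}.$$
*The same holds for every iterated commutator $[b_N,\dots[b_1,T]_{j_1}\dots]_{j_N}$, $j_\nu\in\{1,2\}$, with $\prod_\nu\|b_\nu\|_{\rm bmo}$ in place of $\|b\|_{\rm bmo}$.*

As in [1], commutators are initially defined for bounded, compactly supported $f_1,f_2$. They then extend by density, or by transposition when an exponent is infinite.

### Previous results

Li, Martikainen and Vuorinen [1] proved the estimate for $p,q,r\in(1,\infty)$, and in the full range for paraproduct-free $T$. They removed that restriction in [2], and both results appear in [3]. Their proof expands $bf$ into twelve kinds of paraproducts and distinguishes seven configurations of Haar functions. It reaches $r\le1$ by restricted weak type estimates and multilinear interpolation.

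The shortest earlier route I know applies the Cauchy integral trick of Coifman, Rochberg and Weiss [7] (see also [8]) to weighted bounds for $T$. The work then lies in those bounds, which have two proofs.

* The proof in [3], completed by Airta, Li, Martikainen and Vuorinen [4], treats the three kinds of model operators by different methods. It uses lower square function estimates, $A_\infty$ extrapolation, sparse domination of bilinear paraproducts, a weighted John–Nirenberg theorem for product BMO, and bilinear extrapolation.
* The proof in [5] avoids sparse domination. It uses a family of multilinear square functions, R. Fefferman's theorem on the strong maximal function with respect to a weight, and extrapolation for multilinear weight classes.

The paper [5] also covers genuinely multilinear weights, and [6] gives two-weight commutator estimates. We do not treat those extensions.

### What is new

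The contribution is the proof. It uses none of the tools just listed except the Cauchy trick, and it contains no stopping-time argument. We prove the required weighted bound directly, in the following form.

**Theorem 2.** *There is a sublinear operator $\mathcal G$, depending on $T$ and bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$, such that*
$$\|T(f_1,f_2)\|_{L^r(v)}\lesssim\|\mathcal Gf_1\,\mathcal Gf_2\|_{L^r(v)},\qquad f_1,f_2\in L^3,$$
*whenever $0<r<\infty$, $s>\max(1,r)$ and $v\in A_s$.*

Two steps appear to be new in this setting.

1. All model forms satisfy one inequality against an *arbitrary* weight, provided the weight enters through its geometric means (Proposition 5).
2. A scalar identity, (6) below, moves a negative power of a maximal function through a model form without destroying cancellation. This handles $r\le1$ and $r>1$ together, including the average over dyadic grids.

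Several ingredients are borrowed. Hybrid square-maximal functions come from Muscalu, Pipher, Tao and Thiele [9], and related dominations by square functions appear in [5, 10]. Averaging such functions over grids by linear extrapolation is an idea from [1]. Lemma 4 adapts the classical proof of Fefferman's $H^1$–BMO inequality, in which one divides by the square function [11]. Separating variables by imaginary powers is familiar from Schur multipliers, for example in [12].

## 2. The results we quote

Implicit constants may depend on $T$, the dimensions, the exponents, the order of the commutator, and upper bounds for the $A_p$ characteristics involved. They never depend on dyadic grids or complexities.

### Classical linear facts

Let $M$ be the strong maximal operator. Let $M_1,M_2$ and $S_1,S_2$ be the one-parameter maximal operators and dyadic square functions, acting in $x_1\in\mathbb R^n$ and $x_2\in\mathbb R^m$ respectively.

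**(A)** These five operators are bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$. This is the one-parameter theory [13, 14] applied to the slices of $w$, together with $M\le M_1M_2$.

**(B)** *Rubio de Francia extrapolation* [15, 16]. Suppose a family of pairs $(g,f)$ satisfies $\|g\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ for one $p\in(1,\infty)$ and all $w\in A_p$. Then it does so for every $p\in(1,\infty)$ and all $w\in A_p$.

**(C)** *John–Nirenberg* (see [8, Section 3]). Let $1<p<\infty$. Then ${\rm bmo}\subset L^p_{\rm loc}$, and there is $\delta_p>0$ such that $[e^\beta]_{A_p}\le4$ for all real $\beta$ with $\|\beta\|_{\rm bmo}\le\delta_p$.

### The dyadic representation

We normalise Haar functions in $L^1$. Thus $\phi_I=|I|^{-1/2}h_I^\eta$ takes the values $\pm1/|I|$ on $I$ and vanishes elsewhere. It is *cancellative* if the signature $\eta$ is nonzero. Otherwise $\phi_I=1_I/|I|$.

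Fix dyadic grids in $\mathbb R^n$ and $\mathbb R^m$. For $j=1,2,3$, fix integers $k_j,l_j\ge0$ and Haar families $(\phi^j_I)$ on $\mathbb R^n$ and $(\psi^j_J)$ on $\mathbb R^m$, each of fixed signature. Given a dyadic rectangle $R=K\times V$, let $I_j$ range over the $k_j$-th generation descendants of $K$, and $J_j$ over the $l_j$-th generation descendants of $V$. Write $\operatorname{Av}$ for arithmetic means over these finite ranges. Put
$$\Lambda=\sum_R\Lambda_R,\qquad \Lambda_R(f_1,f_2,f_3)=|R|\operatorname{Av}_{\vec I}\operatorname{Av}_{\vec J}\ \gamma_{R,\vec I,\vec J}\prod_{j=1}^3\langle f_j,\phi^j_{I_j}\otimes\psi^j_{J_j}\rangle .$$

The first variable has *shift type* if at least two of the families $\phi^j$ are cancellative. It has *paraproduct type* if exactly one is cancellative and $k_1=k_2=k_3=0$. The same terms apply to the second variable.

A sequence $(\gamma_Q)$ indexed by dyadic cubes, or by dyadic rectangles, is *Carleson* if
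$$\sum_{Q\in\mathcal Q}|Q||\gamma_Q|^2\le\Big|\bigcup_{Q\in\mathcal Q}Q\Big|\qquad\text{for every collection }\mathcal Q .$$

We call $\Lambda$ a *model form* in the following three cases.

* **Shift.** Both variables have shift type, and $|\gamma|\le1$.
* **Partial paraproduct.** The first variable has shift type, the second has paraproduct type, and $(\gamma_{K\times V,\vec I})_V$ is Carleson for each fixed $K,\vec I$. The roles of the two variables may also be exchanged.
* **Full paraproduct.** Both variables have paraproduct type, and $(\gamma_R)_R$ is Carleson.

**Representation theorem** [3, Section 5]. *The operator $T$ is bounded from $L^3\times L^3$ to $L^{3/2}$, and there is a random model form $\Lambda$ such that*
$$\langle T(f_1,f_2),f_3\rangle=C_T\,\mathbb E\,\Lambda(f_1,f_2,f_3),\qquad f_1,f_2,f_3\in L^3. \tag{1}$$

Here $\mathbb E$ combines the average over grids, the exponentially weighted sum over complexities, and the finite sums over types and signatures. To match the usual normalisation, take $\gamma$ in the three cases to be
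$$\frac{|R|^2\,a_{R,\vec I,\vec J}}{\prod_j|I_j\times J_j|^{1/2}},\qquad \frac{|K|^2\,\langle a_{K,\vec I},h_V\rangle}{|V|^{1/2}\prod_j|I_j|^{1/2}},\qquad \frac{\langle a,h_K\otimes h_V\rangle}{|R|^{1/2}},$$
where $a$ denotes the shift coefficients, the BMO symbols and the product BMO symbol respectively. The usual size, BMO and product BMO conditions become the conditions above, up to a constant absorbed in $C_T$.

As in the earlier proofs, the assumptions on $T$ enter only through (1). Permuting the three arguments of a model form gives a model form. Hence everything below also applies to the two adjoints of $T$.

## 3. The operator $\mathcal G$

Fix a model form. If it is a partial paraproduct, name the variables so that the second has paraproduct type. For an array $u=(u_I)$ define
$$N_ju(x_1)=\Big\|\big(\operatorname{Av}_{I_j}|u_{I_j}|\big)_{K\ni x_1}\Big\|_{\ell^{\alpha}},\qquad \alpha=\begin{cases}2&\text{if $\phi^j$ is cancellative},\\ \infty&\text{otherwise.}\end{cases}$$
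Define $N_j'$ in the same way in the second variable, and let
$$G_jf=N_jN_j'\big(\langle f,\phi_I^j\otimes\psi_J^j\rangle\big)_{I,J}.$$
Here $N_j'$ acts first, on the index $J$, and then $N_j$ acts on $I$. With the expectation from (1), set
$$\mathcal Gf=\Big(\mathbb E\sum_{j=1}^3(G_jf)^3\Big)^{1/3}.$$
Hölder's inequality gives the pointwise bound
$$\mathbb E\,[G_1f_1\,G_2f_2\,G_3f_3]\le\mathcal Gf_1\,\mathcal Gf_2\,\mathcal Gf_3. \tag{2}$$

**Lemma 3.** *The operators $G_j$ and $\mathcal G$ are bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$.*

*Proof.* It suffices to bound $G_j$ on $L^2(w)$ for $w\in A_2$, uniformly over model forms. Indeed, (B) then bounds $G_j$ on $L^3(w)$ for $w\in A_3$. Fubini's theorem gives the same bound for $\mathcal G$, and (B) applies again.

Drop the index $j$, and write $\langle\cdot,\cdot\rangle_1$ for the pairing in $x_1$. If $\phi$ is cancellative, let
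$$P_Kf=\sum_I|I|\,\phi_I\otimes\langle f,\phi_I\rangle_1,$$
summed over the $k$-th generation descendants $I$ of $K$. Then
$$P_Kf(x_1,\cdot)=\pm\langle f,\phi_I\rangle_1\ \text{ for }x_1\in I,\qquad \sum_K|P_Kf|^2\le(S_1f)^2. \tag{3}$$
Define $P_V'$ likewise in $x_2$ if $\psi$ is cancellative.

Let $Bg=N'(\langle g,\psi_J\rangle)_J$, and let $B$ act in the variable $x_2$. If $\psi$ is not cancellative, then $Bf\le M_2f$. If it is, then $(Bf)^2\le\sum_V(M_2P'_Vf)^2$. In both cases $B$ is bounded on $L^2(w)$, by (A) and the analogue of (3).

Now $Gf=N(B\langle f,\phi_I\rangle_1)_I$. If $\phi$ is not cancellative, Minkowski's inequality gives $Gf\le M_1Bf$. If it is, (3) shows that $\operatorname{Av}_IB\langle f,\phi_I\rangle_1$ is the average of $BP_Kf$ over $x_1\in K$. Hence
$$(Gf)^2\le\sum_K(M_1BP_Kf)^2.$$
In both cases the bound follows from the boundedness of $B$, (A) and (3). ∎

## 4. One estimate for all model forms

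Call a function $w>0$ *admissible* if $\log w$ is locally integrable. Its geometric mean over $Q$ is
$$\mathfrak g_Q(w)=\exp\langle\log w\rangle_Q .$$
Geometric means respect products and real powers. By Jensen's inequality,
$$\mathfrak g_Q(w)\le\langle w^\varepsilon\rangle_Q^{1/\varepsilon}\qquad\text{for every }\varepsilon>0. \tag{4}$$

**Lemma 4.** *Let $(\gamma_Q)$ be Carleson, let $c_Q\ge0$, and put $S=(\sum_Qc_Q^21_Q)^{1/2}$. For every admissible $w$,*
$$\sum_Q|Q|\,\mathfrak g_Q(w)\,|\gamma_Q|\,c_Q\lesssim\int wS,$$
*with a constant independent of $w$.*

*Proof.* We may assume that only finitely many $c_Q$ are nonzero, and sum only over those $Q$. Since $\mathfrak g_Q(w)^2=\mathfrak g_Q(wS)\,\mathfrak g_Q(w/S)$, the Cauchy–Schwarz inequality bounds the sum by
$$\Big(\sum_Q|Q||\gamma_Q|^2\,\mathfrak g_Q(wS)\Big)^{1/2}\Big(\sum_Q|Q|\,c_Q^2\,\mathfrak g_Q(w/S)\Big)^{1/2}.$$
By (4), the second sum is at most $\sum_Qc_Q^2\int_Qw/S=\int wS$.

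Again by (4), every $Q$ with $\mathfrak g_Q(wS)>\lambda$ lies in $\{(M\sqrt{wS})^2>\lambda\}$. (For cubes, $M$ here is the Hardy–Littlewood maximal operator.) The Carleson condition therefore bounds the first sum by
$$\int_0^\infty\big|\{(M\sqrt{wS})^2>\lambda\}\big|\,d\lambda=\|M\sqrt{wS}\|_{L^2}^2\lesssim\int wS.\qquad ∎$$

**Proposition 5.** *For every model form and every admissible $w$,*
$$\sum_R\mathfrak g_R(w)\,|\Lambda_R(f_1,f_2,f_3)|\lesssim\int w\;G_1f_1\,G_2f_2\,G_3f_3,$$
*with a constant depending only on $n$ and $m$.*

*Proof.* We start with one variable, say the second. Suppose that it has shift type and $|\gamma|\le1$, or that it has paraproduct type and $\gamma$ is Carleson. We claim that for nonnegative arrays $u^j$ and admissible $w$ on $\mathbb R^m$,
$$\sum_V|V|\,\mathfrak g_V(w)\operatorname{Av}_{\vec J}|\gamma_{V,\vec J}|\prod_ju^j_{J_j}\lesssim\int_{\mathbb R^m}w\prod_jN_j'u^j. \tag{5}$$

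Put $c_V=\prod_j\operatorname{Av}_{J_j}u^j_{J_j}$. In shift type, at least two of the three norms are $\ell^2$ norms, so
$$\sum_Vc_V1_V\le\prod_jN'_ju^j.$$
Then (5) follows from $|V|\,\mathfrak g_V(w)\le\int_Vw$. In paraproduct type, one norm is $\ell^2$ and two are $\ell^\infty$, so
$$\Big(\sum_Vc_V^21_V\Big)^{1/2}\le\prod_jN'_ju^j.$$
Then (5) follows from Lemma 4.

Now let $u^j_{I,J}=|\langle f_j,\phi_I^j\otimes\psi_J^j\rangle|$. For a full paraproduct, put $c_{K\times V}=\prod_ju^j_{K,V}$. The last display, used in $V$ and then in $K$, gives $(\sum_Rc_R^21_R)^{1/2}\le\prod_jG_jf_j$. Lemma 4 for rectangles finishes this case.

For a shift or a partial paraproduct, put $w_K(x_2)=\mathfrak g_K(w(\cdot,x_2))$. By Fubini's theorem, $w_K$ is admissible and $\mathfrak g_{K\times V}(w)=\mathfrak g_V(w_K)$. Applying (5) with the weight $w_K$, for each fixed $K$ and $\vec I$, gives
$$\sum_R\mathfrak g_R(w)|\Lambda_R|\lesssim\int_{\mathbb R^m}\sum_K|K|\,\mathfrak g_K(w(\cdot,x_2))\operatorname{Av}_{\vec I}\prod_jN_j'(u^j_{I_j,\cdot})(x_2)\,dx_2 .$$
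The first variable has shift type. For almost every $x_2$, apply (5) in that variable with $\gamma=1$. This bounds the right side by a constant times $\int w\prod_jG_jf_j$. ∎

Taking $w=1$ and using Lemma 3, we see in particular that $\sum_R\Lambda_R$ converges absolutely on $L^3\times L^3\times L^3$.

## 5. Proof of Theorem 2

The boundedness of $\mathcal G$ is Lemma 3. We may assume that $\mathcal Gf_1\,\mathcal Gf_2\in L^r(v)$. Choose a continuous, strictly positive $\rho\in L^r(v)$ and $\varepsilon>0$. Put
$$F=\mathcal Gf_1\,\mathcal Gf_2+\varepsilon\rho,\qquad H=\big(M(F^{r/s})\big)^{s/r},\qquad\theta=1-\frac rs\in(0,1).$$
The function $F$ is locally integrable and locally bounded away from zero. So $F$ is admissible and $H^{-\theta}$ is locally bounded. By (A) on $L^s(v)$, and by (4),
$$\|H\|_{L^r(v)}\lesssim\|F\|_{L^r(v)},\qquad \mathfrak g_R(F)\le H\ \text{ on every rectangle }R.$$

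The Poisson probability measure $d\mu(t)=\dfrac{\theta\,dt}{\pi(\theta^2+t^2)}$ satisfies $\int e^{ity}\,d\mu(t)=e^{-\theta|y|}$. Taking $y=\log\big(H(x)/\mathfrak g_R(F)\big)\ge0$ gives
$$H(x)^{-\theta}=\int_{\mathbb R}\mathfrak g_R(F)^{-\theta-it}\,H(x)^{it}\,d\mu(t)\qquad\text{for a.e. }x\in R. \tag{6}$$
Thus on $R$ we can replace $H^{-\theta}$ by a constant. The only cost is the unimodular factor $H^{it}$, which does not depend on $R$.

Let $f_3$ be bounded and compactly supported. The functional $\Lambda_R(f_1,f_2,\cdot)$ is integration against a bounded function supported in $R$. So (6) yields
$$|\Lambda_R(f_1,f_2,H^{-\theta}f_3)|\le\int_{\mathbb R}\mathfrak g_R(F^{-\theta})\,|\Lambda_R(f_1,f_2,H^{it}f_3)|\,d\mu(t).$$
Sum over $R$ and apply Proposition 5 with $w=F^{-\theta}$. Then take expectations, using (1) and (2). We obtain
$$
\begin{aligned}
|\langle H^{-\theta}T(f_1,f_2),f_3\rangle|
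&\lesssim\sup_t\int F^{-\theta}\,\mathcal Gf_1\,\mathcal Gf_2\;\mathcal G(H^{it}f_3)\\
&\le\sup_t\int F^{r/s}\,\mathcal G(H^{it}f_3)\\
&\lesssim\|F\|_{L^r(v)}^{r/s}\,\|f_3\|_{L^{s'}(v^{1-s'})}.
\end{aligned}
$$
The last step uses Hölder's inequality and Lemma 3 for the weight $v^{1-s'}\in A_{s'}$. By duality,
$$\|H^{-\theta}T(f_1,f_2)\|_{L^s(v)}\lesssim\|F\|_{L^r(v)}^{1-\theta}.$$
Since $1/r=\theta/r+1/s$, Hölder's inequality gives
$$\|T(f_1,f_2)\|_{L^r(v)}\le\|H\|_{L^r(v)}^{\theta}\,\|H^{-\theta}T(f_1,f_2)\|_{L^s(v)}\lesssim\|F\|_{L^r(v)}.$$
Let $\varepsilon\to0$. ∎

## 6. Proof of Theorem 1

Let $f_1,f_2$ be bounded and compactly supported.

**Step 1: conjugation.** Let $\beta_1,\beta_2,\beta_3$ be bounded complex functions with $\beta_1+\beta_2+\beta_3=0$ and $\|\beta_j\|_{\rm bmo}\le\delta$. Put
$$T_\beta(f_1,f_2)=e^{\beta_3}\,T(e^{\beta_1}f_1,e^{\beta_2}f_2).$$
We claim that if $\delta=\delta(p,q,n,m)$ is small enough, then, uniformly in $\beta$,
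$$\|T_\beta(f_1,f_2)\|_{L^r}\lesssim\|f_1\|_{L^p}\|f_2\|_{L^q}. \tag{7}$$

Suppose first that $p,q<\infty$. Let $w_j=|e^{-\beta_j}|$ for $j=1,2$, so that $|e^{\beta_3}|=w_1w_2$. By (C), for small $\delta$ we have $w_1^p\in A_p$, $w_2^q\in A_q$ and $(w_1w_2)^r\in A_{r+1}$, each with characteristic at most $4$. Theorem 2 and Hölder's inequality give
$$\|T_\beta(f_1,f_2)\|_{L^r}\lesssim\|w_1\mathcal G(e^{\beta_1}f_1)\|_{L^p}\,\|w_2\mathcal G(e^{\beta_2}f_2)\|_{L^q}\lesssim\|f_1\|_{L^p}\|f_2\|_{L^q}.$$

If $p=\infty$, then $r=q\in(1,\infty)$. The first adjoint of $T_\beta$ is
$$(f_3,f_2)\mapsto e^{\beta_1}\,T^{1*}(e^{\beta_3}f_3,e^{\beta_2}f_2).$$
By the case just proved, applied to $T^{1*}$, this maps $L^{q'}\times L^q$ to $L^1$. Duality gives (7). The case $q=\infty$ is symmetric.

**Step 2: bounded symbols.** Let $b$ be bounded, with $\|b\|_{\rm bmo}\le1$. Expanding the exponentials gives
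$$\Phi(z):=e^{zb}\,T(e^{-zb}f_1,f_2)=\sum_{k\ge0}z^kC_k,\qquad C_1=[b,T]_1(f_1,f_2),$$
where
$$\|C_k\|_{L^{3/2}}\lesssim\frac{(2\|b\|_\infty)^k}{k!}\,\|f_1\|_{L^3}\|f_2\|_{L^3}.$$
Hence, for almost every $x$, the series defines an entire function $z\mapsto\Phi(z)(x)$. Cauchy's estimate and the subharmonicity of $|\Phi|^r$, valid for every $r>0$, give
$$|C_1(x)|^r\lesssim\max_{|z|=\delta/2}|\Phi(z)(x)|^r\lesssim\int_{|z|<\delta}|\Phi(z)(x)|^r\,dA(z).$$
Integrate in $x$ and apply (7) with $\beta=(-zb,0,zb)$. This proves the estimate for $[b,T]_1$, with a constant independent of $\|b\|_\infty$.

For an iterated commutator with bounded symbols satisfying $\|b_\nu\|_{\rm bmo}\le1$, take
$$\beta_j=-\sum_{\nu:\,j_\nu=j}z_\nu b_\nu\quad(j=1,2),\qquad\beta_3=\sum_{\nu=1}^Nz_\nu b_\nu .$$
The commutator is the coefficient of $z_1\cdots z_N$ in $T_\beta(f_1,f_2)$. Apply the same one-variable estimate in each disc $|z_\nu|<\delta/N$, and then use (7).

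**Step 3: general symbols.** By linearity we may assume that $b$ is real. The truncations $b^{(L)}=\max(-L,\min(b,L))$ satisfy $\|b^{(L)}\|_{\rm bmo}\le2\|b\|_{\rm bmo}$. By (C) and dominated convergence, $b^{(L)}f_1\to bf_1$ in $L^3$ as $L\to\infty$. Hence, along a subsequence,
$$[b^{(L)},T]_1(f_1,f_2)\to[b,T]_1(f_1,f_2)\quad\text{almost everywhere}.$$
Fatou's lemma gives the estimate for $b$. The same argument applies to iterated commutators, because finite products of bmo functions belong to $L^3_{\rm loc}$. ∎
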